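\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hA}{\widehat{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Ideal Lattices of Local Rings]{The Ideal Lattices of Complete Local Rings and of Henselian Normal Domains with Countable Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, by axioms on the order and the product, the lattices of ideals of Henselian normal local domains that contain a field and have countable spectrum. We do the same for complete local rings of depth at least two.
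\end{abstract}

\maketitle

\section{Introduction}

M. Hochster determined in \cite{Hochster} which spaces are spectra of commutative rings. Kaplansky's question of which posets are spectra of Noetherian rings is much harder; see \cite{WW} and, for recent work, \cite{Li}. Extending a result of C. Colbert \cite{Colbert}, S. Loepp and A. Michaelsen \cite{LM} found uncountable excellent regular local rings of every dimension with countable spectrum, and Loepp and T. Yu \cite{LY} described the completions of uncountable local domains with countable spectrum. The proof in \cite{LM} enlarges a countable ring without changing its lattice of ideals. A normal local domain has countable spectrum exactly when this lattice is countable, since a principal ideal is determined by its divisor. One can therefore ask for the whole ideal theory of these rings: which countable lattices, with which multiplications, occur?

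This is the representation problem of abstract ideal theory, a subject developed by M. Ward and R. P. Dilworth \cite{WD}. Dilworth \cite{Dilworth} introduced Noether lattices to axiomatize the lattice $\cL(R)$ of ideals of a Noetherian ring $R$. K. Bogart classified the distributive regular local Noether lattices \cite{Bogart1} and found Noether lattices that embed in no $\cL(R)$ \cite{Bogart2}. E. W. Johnson and J. P. Lediaev \cite{JL} observed that $\cL(R)$ satisfies a further axiom, the weak union condition, and proved that a distributive Noether lattice has the form $\cL(R)$ if and only if this axiom holds. Distributivity confines $R$ to dimension at most one. Our main results hold in every dimension. Their terms are defined in Section 2 using only the order and the product.

\begin{theorem}\label{main}
A countable multiplicative lattice is the lattice of ideals of a Henselian normal local domain containing a field if and only if it is a Henselian, normal, equicharacteristic local Noether lattice satisfying the weak union condition.
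\end{theorem}

For complete rings we need no hypothesis on cardinality, characteristic or normality.

\begin{theorem}\label{complete}
A local Noether lattice of depth at least two is the lattice of ideals of a complete local ring if and only if it is complete and satisfies the weak union condition. The ring is unique up to isomorphism.
\end{theorem}

The complete regular case is also the subject of \cite{JJ}, which we have not been able to consult. Our last theorem concerns lattices that need not be Henselian.

\begin{theorem}\label{twothree}
Consider countable, normal, equicharacteristic local Noether lattices satisfying the weak union condition. Every such lattice of dimension at most two is the lattice of ideals of a normal local domain. There is a regular one of dimension three that is not the lattice of ideals of any commutative ring.
\end{theorem}

Theorem \ref{main} turns Kaplansky's question for this class of rings into a question about lattices (Corollary \ref{spectra}), although it does not give axioms for the poset of primes alone. The proof also lets us prescribe exactly which ideals of a complete local ring are extended from a subring (Corollary \ref{extended}).

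The proof has two steps. In the first, we use regular sequences to find von Neumann frames in the lattice, and from them we recover what would be the rings $R/I$ for $I$ of height at least two. Projective geometry is used in a similar spirit to recover addition in \cite{CC}. By \cite{LM}, the lattice does not determine $R$ itself. In the second step we therefore build $R$ by successive approximation inside the inverse limit of these rings. Here we use two known devices. From \cite{LM}, where it is credited to ideas of Colbert and W. Zhu, we take the method of fixing the value of a polynomial up to a unit by restricting all later corrections. From R. Heitmann \cite{Heitmann} we take the closing up of finitely generated ideals.

Section 2 collects definitions and known results. Section 3 constructs the coordinate rings and proves Theorem \ref{complete}. Section 4 contains approximation lemmas, which are used in Section 5 to construct $R$. We prove Theorem \ref{main} in Section 6 and give counterexamples in Section 7.

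\section{Preliminaries}

A ring is \emph{quasi-local} if it has one maximal ideal, and \emph{local} if it is also Noetherian. A \emph{multiplicative lattice} is a complete lattice $L$ with a commutative, associative product that distributes over joins and has the top element $1$ as identity. We write $X:Y$ for the largest $Z$ with $ZY\le X$. An element $e$ is \emph{principal} if, for all $X$ and $Y$,
\[
(X\wedge (Y:e))e=Xe\wedge Y\qquad\text{and}\qquad (X\vee Ye):e=(X:e)\vee Y.
\]
In particular $e\wedge Y=e(Y:e)$, and $e$ can be cancelled if it is a \emph{nonzerodivisor}, that is, if $0:e=0$. A \emph{Noether lattice} is a modular multiplicative lattice with the ascending chain condition in which every element is a join of principal elements. It is \emph{local} if it has a unique maximal element $\m\ne1$. The interval $[I,1]$ is given the product $XY\vee I$.

Prime and primary elements and dimension are defined as for rings. We use the following results of \cite{Dilworth}. Products of principal elements are principal. Primary decomposition holds, so $X:Y=X$ exactly when $Y$ lies below no associated prime of $X$. In the local case $\bigwedge_n(X\vee\m^n)=X$, and hence $Y\le X\vee\m Y$ implies $Y\le X$.

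\begin{definition}
Let $L$ be a local Noether lattice.
\begin{enumerate}
\item $L$ satisfies the \emph{weak union condition} if, whenever $X\not\le Y$ and $X\not\le Z$, there is a principal $e\le X$ with $e\not\le Y$ and $e\not\le Z$.
\item A \emph{regular pair} is a pair of principal elements $a,b\le\m$ with $0:a=0$ and $a:b=a$. If one exists, $L$ has \emph{depth at least two}.
\item $L$ is \emph{normal} if $0$ is prime and, for each associated prime $p$ of a nonzero principal element, there are principal $\pi\le p$ and $s\not\le p$ with $sp\le\pi$. These primes $p$ are the \emph{prime divisors} of $L$.
\item $L$ is \emph{regular} if $\m$ is a join of $\dim L$ principal elements.
\item $L$ is \emph{complete} if every sequence with $X_n=X_{n+1}\vee\m^n$ for all $n$ has the form $X_n=X\vee\m^n$.
\item $L$ is \emph{Henselian} if the following holds for every regular pair $(a,b)$, with $J=a\vee b$, and all $i,j\ge1$. Each principal $f$ with $f\vee\m J^{i+j}=a^ib^j\vee\m J^{i+j}$ is a product of principal elements $g,h$ with $g\vee\m J^i=a^i\vee\m J^i$ and $h\vee\m J^j=b^j\vee\m J^j$.
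\end{enumerate}
\end{definition}

If $R$ is a local ring, then $\cL(R)$ is a local Noether lattice whose principal elements are the principal ideals. It satisfies the weak union condition, it is normal exactly when $R$ is a normal domain, and it is complete if $R$ is.

A \emph{frame} over an element $O$ of a modular lattice consists of elements $E_0,\dots,E_n>O$ with $n\ge3$ and $E_i\wedge\bigvee_{j\ne i}E_j=O$, together with, for each $i\geq 1$, a common complement $C_i$ of $E_0$ and $E_i$ in $[O,E_0\vee E_i]$. For $i\ne j$, let $R_{ij}$ be the set of complements of $E_j$ in $[O,E_i\vee E_j]$. By modularity, \emph{comparable members of $R_{ij}$ are equal}.

\begin{theorem}[von Neumann \cite{vN}; see {\cite[Theorem 2.2]{Herrmann}}, {\cite[\S2]{CS}}]\label{vN}
For every frame there are an associative ring $A$ with identity, its \emph{coordinate ring}, and bijections $A\to R_{ij}$, $r\mapsto r_{ij}$, such that $0_{ij}=E_i$, $1_{ij}=1_{ji}$, $1_{0i}=C_i$ and, for distinct $i,j,k$,
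\begin{align*}
(rt)_{ik}&=(r_{ij}\vee t_{jk})\wedge(E_i\vee E_k),\\
(r+t)_{ij}&=\big(((r_{ij}\vee E_k)\wedge(1_{ik}\vee E_j))\vee t_{kj}\big)\wedge(E_i\vee E_j).
\end{align*}
\end{theorem}

For a free module with basis $(\varepsilon_i)$, these formulas hold with $r_{ij}$ the span of $\varepsilon_i-r\varepsilon_j$. We call $L$ \emph{equicharacteristic} if the coordinate ring of every frame in $L$ contains a field.

From now on, $L$ is a local Noether lattice satisfying the weak union condition.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $e$ is principal and $e\vee X=X\vee\bigvee_\alpha Y_\alpha$ for a nonempty family $(Y_\alpha)$, then $e\vee X=X\vee Y_\alpha$ for some $\alpha$.
\item[(b)] For principal $f,g$ there is a principal $s$ with $s\vee f=s\vee g=f\vee g$. We call $s$ a \emph{sum} of $f$ and $g$.
\item[(c)] If $X$ lies below none of the primes $P_1,\dots,P_r$, then the same is true of some principal $e\le X$.
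\item[(d)] For all $X$ and $I$ there is a $k$ with $X\wedge I^k\le XI$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By modularity, $X\vee Y_\alpha=X\vee eZ_\alpha$ for some $Z_\alpha$. If no $Z_\alpha$ equals $1$, then $e\le X\vee\m e$, so $e\le X$ and any $\alpha$ will do.

(b) If $f$ and $g$ are comparable, take the larger. Otherwise choose a principal $s\le f\vee g$ below neither $\m f\vee g$ nor $f\vee\m g$. Then $s\vee g=Zf\vee g$ with $Z\not\le\m$, and likewise for $s\vee f$.

(c) We may assume that the $P_i$ are incomparable and, by induction, that a principal $f\le X$ avoids $P_1,\dots,P_{r-1}$. If $f\le P_r$, take a sum of $f$ and a principal $g\le XP_1\cdots P_{r-1}$ with $g\not\le P_r$.

(d) Each primary component of $XI$ lies above $X$ or above a power of $I$.
\end{proof}

Let $\cF$ be the set of elements lying above both members of some regular pair.

\begin{lemma}\label{filter}
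Suppose $L$ has depth at least two. If $(a,b)$ is a regular pair, so is $(b,a)$. An element $I$ is in $\cF$ if and only if $0:I=0$ and $c:I=c$ for every principal nonzerodivisor $c$. In particular, $\cF$ is closed under products.
\end{lemma}
\begin{proof}
From $a(b:a)=a\wedge b=b(a:b)=ab$ we get $b:a=b$. Since $0:b\le a$, we can write $0:b=aY$. Then $bY=0$, so $0:b\le a(0:b)$ and $0:b=0$.

Let $I\ge a\vee b$ and $Z=c:I$. Write $Za=cX$ and $Zb=cY$. Then $Xb=Ya$, so $X\le a$, whence $Za\le ca$ and $Z\le c$. Clearly $0:I=0$. Conversely, if $I\ne1$ satisfies the conditions, apply Lemma \ref{basic}(c) twice to find a regular pair below $I$.
\end{proof}

\section{Construction of the Coordinate Rings}

In this section $L$ has depth at least two.

\begin{definition}
Let $I\le\m$. A sequence $e_0,\dots,e_n$ of principal elements is \emph{$I$-free} if $(\bigvee_{j\ne i}e_j):e_i\le I$ for all $i$. An \emph{$I$-basis} is an $I$-free sequence with $n\ge3$, together with a sum $s_i$ of $e_0$ and $e_i$ for each $i\ge1$.
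\end{definition}

For an $I$-free sequence put $E=\bigvee e_i$ and $E_i=e_i\vee IE$. Since $e_i$ is principal,
\begin{equation}\label{free}
\Big(Ye_i\vee IE\vee\bigvee_{j\ne i}e_j\Big):e_i=Y\qquad\text{for all }Y\ge I.
\end{equation}
Hence $E_i\wedge\bigvee_{j\ne i}E_j=IE$. If $x$ is principal and $x\vee e_j=e_i\vee e_j$, then
\begin{equation}\label{meet}
x\wedge W=x(W:x)=x(W:e_i)\qquad\text{for all }W\ge e_j.
\end{equation}
Taking $W=E_j$ shows that $x\vee IE\in R_{ij}$, where $O=IE$. If $w\ge IE$ and $e_i\le w\vee e_j$, then modularity and Lemma \ref{basic}(a) give such an $x$ below $w$. So \emph{$w$ lies above a member of $R_{ij}$}. In particular, all members of $R_{ij}$ have the form $x\vee IE$.

An $I$-basis thus gives a frame over $IE$, with $C_i=s_i\vee IE$. Let $A$ be its coordinate ring. For $z\in R_{ij}$ define $\kappa(z)=(z\vee E_i):e_j$. Modularity gives
\begin{equation}\label{content}
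z\vee E_i=E_i\vee\kappa(z)e_j=z\vee\kappa(z)e_j.
\end{equation}
For $Y\ge I$ we have $\kappa(z)\le Y$ if and only if $z\le E_i\vee Ye_j$, by \eqref{free}.

\begin{lemma}\label{kappa}
The element $\kappa(r):=\kappa(r_{ij})$ does not depend on $i,j$. We have $\kappa(rt)=\kappa(r)\kappa(t)\vee I$, and $\kappa(r)=I$ if and only if $r=0$.
\end{lemma}
\begin{proof}
Let $X=\kappa(r_{ij})$ and $Y=\kappa(t_{jk})$, and write $t_{jk}=y\vee IE$ as above. Then
\[
(rt)_{ik}\vee E_i=(E_i\vee Xe_j\vee y)\wedge(E_i\vee E_k).
\]
By \eqref{meet} and \eqref{content}, the meet of $E_i\vee Xe_j\vee y$ with $E_i\vee Xe_j\vee E_k$ is
$E_i\vee Xe_j\vee Xy=E_i\vee Xe_j\vee XYe_k$. The meet of this with $E_i\vee E_k$ is $E_i\vee XYe_k$. So $\kappa((rt)_{ik})=XY\vee I$. As $\kappa(1_{ij})=1$, taking $r=1$ or $t=1$ gives independence of the indices. Finally, $\kappa(r)=I$ means that $r_{ij}\le E_i=0_{ij}$.
\end{proof}

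\begin{lemma}\label{change}
Let $I\le I'\le\m$ and let $c$ be a principal nonzerodivisor. Suppose an $I'$-basis, possibly longer, has $e_i'=ce_i$ and $s_i'=cs_i$ for $i\le n$. Then there is a surjective homomorphism $\rho:A\to A'$ of coordinate rings with $\kappa'(\rho(r))=\kappa(r)\vee I'$. Its kernel is $\{r:\kappa(r)\le I'\}$, so it is an isomorphism if $I'=I$.
\end{lemma}
\begin{proof}
The map $\varphi(z)=cz\vee I'E'$ preserves joins and sends $E_i$ to $E_i'$ and $C_i$ to $C_i'$. By Lemma \ref{basic}(a), a principal element below $c$ is $c$ times a principal element. So $\varphi$ maps $R_{ij}$ onto $R'_{ij}$. For a lattice term $\tau$ we have $\varphi(\tau(z_1,z_2,\dots))\le\tau(\varphi(z_1),\varphi(z_2),\dots)$. Since comparable members of $R'_{ij}$ are equal, $\varphi$ respects both formulas of Theorem \ref{vN}, and so induces $\rho$. Applying $\varphi$ to \eqref{content} gives the formula for $\kappa'$.
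\end{proof}

We now produce bases. If $(e_i)$ is $I$-free with join $E$ and $(f_j)$ is $IE$-free, then $(e_if_j)$ is $I$-free. Indeed, suppose that $Xe_0f_0$ lies below the join of the other products. Then $Xe_0f_0\le f_0\bigvee_{i\ne0}e_i\vee\bigvee_{j\ne0}f_j$. So $Xe_0\le\bigvee_{i\ne0}e_i\vee IE$, and $X\le I$.

Using Lemma \ref{filter}, choose regular pairs $(a_n,b_n)$, $n\ge1$, whose joins $I_n$ satisfy $I_{n+1}\le I_n^2$. The first pair is arbitrary. For each finite nonempty set $U$ of indices, fix a sum $s_U$ of $a_U=\prod_{j\in U}a_j$ and $b_U=\prod_{j\in U}b_j$. For $W=\{n,\dots,N\}$ with $N>n$, the elements $a_{W\setminus U}b_U$, $U\subseteq W$, are $I_n$-free by the previous paragraph. They form an $I_n$-basis with $e_0=a_W$ and sums $a_{W\setminus U}s_U$.

Let $A_n$ be the coordinate ring for $W=\{n,n+1\}$, and write $\kappa_n$ for its map $\kappa$. By Lemma \ref{change}, the ring for $\{n,n+1,n+2\}$ is isomorphic to $A_n$ and is a quotient of $A_{n+1}$. We obtain surjections
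\[
\rho_n:A_{n+1}\to A_n,\qquad \kappa_n(\rho_n(r))=\kappa_{n+1}(r)\vee I_n.
\]

\begin{prop}\label{coord}
The ring $A_n$ is commutative, and $X\mapsto\fa_n(X)=\{r:\kappa_n(r)\le X\}$ is an isomorphism of multiplicative lattices $[I_n,1]\to\cL(A_n)$.
\end{prop}
\begin{proof}
We drop the index $n$. Call the two pairs $(a,b)$ and $(c,d)$, and let $(e_0,e_1,e_2,e_3)=(ac,bc,ad,bd)$. For each $r\in A$ choose principal $x_r,y_r$ with $x_r\vee b=a\vee b$, $y_r\vee d=c\vee d$, $r_{01}=x_rc\vee IE$ and $r_{02}=ay_r\vee IE$. For $y_1$ take the fixed sum of $c$ and $d$. Define $\lambda(r)$ and $\mu(r)$ by $\lambda(r)_{23}=x_rd\vee IE$ and $\mu(r)_{13}=by_r\vee IE$. Then $\kappa(\mu(1))=1$.

Let $x=x_r$ and $y=y_t$. Then $(b,x)$ and $(d,y)$ are regular pairs with the same joins as before, so $xy,by,xd,bd$ is $I$-free with join $E$. Hence $Z=xy\vee by\vee xd\vee IE$ satisfies $Z\wedge E_3=IE$. Since $Z$ also lies above $xc$ and $ay$, the element $Z\wedge(E_0\vee E_3)$ lies above both $(r\mu(t))_{03}$ and $(t\lambda(r))_{03}$. It is therefore in $R_{03}$, and $r\mu(t)=t\lambda(r)$. Setting $t=1$ and then $r=1$ gives $\lambda(r)=r\mu(1)$ and $\mu(t)=t\mu(1)$. Thus $(rt-tr)\mu(1)=0$, and $rt=tr$ by Lemma \ref{kappa}.

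Each $\fa(X)$ is an ideal by Lemma \ref{change}. We prove three more facts.

\emph{The values of $\kappa$ are the elements $e\vee I$ with $e$ principal.} Write $r_{01}=x\vee IE$ with $x\le e_0\vee e_1$ principal. By modularity and Lemma \ref{basic}(a), $x\vee e_0=e_0\vee ee_1$ with $e$ principal, so $\kappa(r)=e\vee I$. Conversely, given $e$, let $x$ be a sum of $e_0$ and $ee_1$.

\emph{We have $\fa(\kappa(t))=At$.} Suppose $\kappa(r)\le\kappa(t)$. By \eqref{content}, $E_0\le r_{02}\vee t_{12}\vee E_1$, so $r_{02}\vee t_{12}$ lies above some $u_{01}$. Then $(ut)_{02}\le(r_{02}\vee t_{12})\wedge(E_0\vee E_2)=r_{02}$, and so $r=ut$.

\emph{We have $\fa(X\vee Y)=\fa(X)+\fa(Y)$.} We may assume $X,Y\le\m$. Let $\kappa(r)\le X\vee Y$ and put $w=(r_{01}\vee Ye_1)\wedge(E_0\vee Xe_1)$. By \eqref{content} and modularity, $w\vee Xe_1\ge E_0$, so $w$ lies above some $u_{01}$. Then $\kappa(u)\le X$. Also $u$ and $r$ have the same image under the map of Lemma \ref{change} with $I'=Y$, so $r-u\in\fa(Y)$.

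It follows that $\fa$ is an order embedding whose image consists of the finitely generated ideals. By the ascending chain condition these are all the ideals. Products are preserved by Lemma \ref{kappa}.
\end{proof}

Call a set of ideals of a local ring $S$ a \emph{closed family} if it contains $0$ and $S$, is closed under sums, products, intersections and colons, and each member is a sum of principal ideals that are members. A closed family is a local Noether lattice, and its principal elements are the members that are principal ideals.

\begin{lemma}\label{compare}
Suppose $L$ is a closed family in $S$.
\begin{enumerate}
\item[(a)] There are injective homomorphisms $\theta_n:A_n\to S/I_n$, compatible with the $\rho_n$, such that $\theta_n(r)$ generates $\kappa_n(r)/I_n$. They are isomorphisms if $L=\cL(S)$.
\item[(b)] If $S$ contains a field, then $L$ is equicharacteristic. This part needs no hypothesis on depth.
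\end{enumerate}
\end{lemma}
\begin{proof}
(a) For an $I$-basis, generators $\varepsilon_i$ of the $e_i$ form a basis of $E/IE$ over $S/I$. Scale them so that $\varepsilon_0-\varepsilon_i$ generates $s_i$. This determines them modulo $IE$ up to a common unit. Each $r_{ij}$ is then spanned by $\varepsilon_i-\theta(r)\varepsilon_j$ for a unique $\theta(r)\in S/I$. The assertions follow from the formulas of Theorem \ref{vN} in a free module.

(b) The coordinate ring of a frame is a subring of $\operatorname{End}_S(E_0/O)$ or its opposite. If $r$ is invertible there, then $r_{ij}$ also belongs to $R_{ji}$, where it represents $r^{-1}$. So the subring contains the prime field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
The conditions are necessary. Conversely, note that $I_n\le\m^n$ and put $T_n=A_n/\fa_n(\m^n)$. These are Artinian local rings, and $T_n$ is the quotient of $T_{n+1}$ by the $n$th power of its maximal ideal. So $T=\varprojlim T_n$ is a complete local ring, with maximal ideal $M$ say, and $T/M^n=T_n$. Proposition \ref{coord} gives compatible isomorphisms $[\m^n,1]\cong\cL(T/M^n)$. By completeness and the intersection theorem, the inverse limits of the two sides are $L$ and $\cL(T)$. If $L=\cL(S)$, then $T\cong\widehat S$ by Lemma \ref{compare}. This proves uniqueness.
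\end{proof}

\section{Definitions and Lemmas}

If $L$ is normal and $\m$ is zero or a prime divisor, then $\m$ is principal and every nonzero element is a power of $\m$. So $L\cong\cL(\Q)$ or $L\cong\cL(\Q[[x]])$. This covers dimension at most one.

In Sections 4 and 5 we assume that $L$ is countable, normal, equicharacteristic and of dimension at least two. Then $L$ has depth at least two by Lemma \ref{basic}(c). As $\cF$ is countable, we can choose the regular pairs so that every member of $\cF$ lies above some $I_n$. Define
\[
A=\varprojlim A_n,\qquad X^A=\{(r_n)\in A:\kappa_n(r_n)\le X\vee I_n\text{ for all }n\}.
\]
The ring $A$ is quasi-local and contains a prime field $k_0$. Each $A_n$ is countable, so the inverse limit topology on $A$ is completely metrizable with a countable base. Each $X^A$ is a closed ideal that maps onto $\fa_n(X\vee I_n)$, and $A/I_n^A=A_n$.

\begin{prop}\label{ambient}
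The map $X\mapsto X^A$ is injective and takes joins, products and finite meets to sums, products and intersections. If $e\ne0$ is principal, then $e^A=fA$ for a nonzerodivisor $f$, and $X^A:f=(X:e)^A$. Every ideal containing some $I^A$ with $I\in\cF$ has the form $X^A$.
\end{prop}
\begin{proof}
Injectivity follows from the intersection theorem, and the last assertion from Proposition \ref{coord}.

Given a principal $e\ne0$, take $n$ with $e\not\le I_n$ and lift a generator of $\fa_n(e\vee I_n)$ to $f\in e^A$. Then $\kappa_k(f_k)=e\vee I_k$ for all $k$, since otherwise $e\le\m e\vee I_n$.

Let $X=e_1\vee\dots\vee e_h$, and let $f^{(i)}$ be any element with this property for $e_i$. We claim that the $f^{(i)}$ generate $X^A$. Put $I_0=1$ and let $r\in(XI_n)^A$. By Lemma \ref{basic}(d), there is a $k>n$ with $X\wedge I_k\le XI_{n+1}$. Computing in $A_k$, we find $y_i\in I_n^A$ with
\[
r-\sum f^{(i)}y_i\in X^A\cap I_k^A=(X\wedge I_k)^A\subseteq(XI_{n+1})^A,
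\]
where the equality is the modular law. Starting at $n=0$, repeating, and summing the coefficients proves the claim. So sums and products are preserved.

Given $n$, choose $k\ge n$ with $I_k\wedge(X\vee Y)\le I_n(X\vee Y)$. By modularity,
\[
(X\vee I_k)\wedge(Y\vee I_k)=I_k\vee(X\wedge(Y\vee I_k))\le I_k\vee(X\wedge(Y\vee I_nX))\le(X\wedge Y)\vee I_n.
\]
So meets are preserved. If $rf=0$, then $\kappa_k(r_k)e\le e\wedge I_k\le eI_n$ for large $k$, and hence $r_n=0$. Finally, $X^A\cap fA=f(X:e)^A$ gives the formula for the colon.
\end{proof}

We now identify $X$ with $X^A$. Call $f\in A$ \emph{good} if $f\ne0$ and $fA\in L$. By Nakayama's lemma, the good elements are the generators of the nonzero principal elements. Products of good elements are good, as are quotients of good elements that lie in $A$. Nakayama's lemma also gives
\begin{equation}\label{goodrep}
\text{if $0\ne X\in L$ and $rA+X\in L$, then $r+X$ contains a good element.}
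\end{equation}

For a prime divisor $p$, let $A_p$ be the localization of $A$ at the good elements outside $p$. Fix a good $\pi=\pi_p$ with $pA_p=\pi A_p$. Put $k_p=A_p/\pi A_p$, and let $\hA_p$ be the $\pi$-adic completion of $A_p$. The ring $k_p$ is nonzero, but it need not be a field. For $X\in L$ we have $XA_p\cap A\in L$, since this ideal is $X:s$ for a suitable good $s$.

\begin{lemma}\label{divisors}
\begin{enumerate}
\item[(a)] If $0\ne X\in L$, then $XA_p=\pi^{v}A_p$ for a unique $v=v_p(X)\ge0$.
\item[(b)] Prime divisors are pairwise incomparable. A nonzero $X\in L$ lies in only finitely many of them, and it lies in none if and only if $X\in\cF$.
\item[(c)] Let $\fb$ be an ideal of $A$ containing a nonzero $Y\in L$. If $\fb A_p$ is generated by a power of $\pi_p$ for every prime divisor $p\supseteq Y$, then $\fb\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The chain $X:\pi^n$ stabilizes at some $Y$. If $Y\subseteq p$, then $YA_p=\pi YA_p$. As $Y$ is finitely generated and contains a nonzerodivisor, $\pi$ would be a unit. So there is a least $v$ with $X:\pi^v\not\subseteq p$, and this $v$ works.

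(b) If $p\subseteq q$, then (a) gives $sq^v\subseteq p$ for a good $s\notin q$, so $q\subseteq p$. Hence the prime divisors containing a good element are its associated primes. The rest is Lemma \ref{filter}.

(c) The ideal $D=A\cap\bigcap_{p\supseteq Y}(\fb A_p\cap A)$ is in $L$ and contains $\fb$. Let $I$ be the largest member of $L$ with $ID\subseteq\fb$. It contains $Y$, and it lies in no $p\supseteq Y$ because $D$ is finitely generated. So $I\in\cF$. For large $k$ we have $D\cap I_k\subseteq ID$, and then $\fb=D\cap(\fb+I_k)\in L$.
\end{proof}

An element $r\in A$ is a unit in $k_p$ exactly when $I=rA+p$ belongs to $\cF$. The same is then true of every element of $r+\m I$, so this is an open condition.

For the rest of Sections 4 and 5, \emph{assume that every $A_n$ is Henselian}. Simple roots lift uniquely, so $A$ is Henselian too.

\begin{lemma}\label{newton}
Let $G\in A[Z]$, $t\in A$, $d=G'(t)$ and $y\in\m$. There is a $t'\in t+yA$ with $G(t')=G(t)+d^2y$.
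\end{lemma}
\begin{proof}
Write $G(t+dZ)=G(t)+d^2(Z+Z^2G_1(Z))$. The polynomial $Z+Z^2G_1(Z)-y$ has a root $w\in\m$ by \cite[Tag 04GG]{Stacks}, and $w$ is a unit multiple of $y$.
\end{proof}

\begin{lemma}\label{generic}
Let $\cN$ be a finite set of prime divisors, none containing $Y\in L$, and let $t\in A^n$. There are $t'\equiv t\pmod Y$ and a dense sequence $z_1,z_2,\dots$ in $A$ such that $H(t',z)$ is a unit in $k_p$ for every $p\in\cN$ and every nonzero polynomial $H$ over $k_0$.
\end{lemma}
\begin{proof}
We first show, by induction on the degree of $H$, that any tuple $t$ can be changed modulo any $Y\not\subseteq p$ so that $H(t)$ is a unit in $k_p$. Replacing $Y$ by $Y\m$, we may assume $Y\subseteq\m$. If all partial derivatives of $H$ vanish, then $H$ is a constant or a power of a polynomial of lower degree. Otherwise we may assume that some partial derivative has a value $d$ at $t$ that is a unit in $k_p$. Then $I=d^2Y+p\in\cF$. The coset $H(t)+I$ contains a good $f\notin p$: this is clear if $H(t)\in I$, and follows from \eqref{goodrep} if not. By Lemma \ref{newton}, we can change $t$ modulo $Y$ so that $H(t)\equiv f\pmod p$.

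Now let $U_1,U_2,\dots$ list the cosets of the ideals $I_k$. Each pair $(H,p)$ defines an open subset of $\prod_i(t_i+Y)\times\prod_jU_j$. It is dense by the first paragraph, applied to the ideals $YI_k$. The Baire category theorem finishes the proof.
\end{proof}

\begin{definition}
A subfield $F$ of $\hA_p$, with image $\overline F$ in $k_p$, is \emph{large} if the elements of $A$ with residue in $\overline F$ are dense in $A$. Once a large field $F$ has been chosen for $p$, we put $V_p=F[[\pi]]\subseteq\hA_p$.
\end{definition}

Large fields exist: take $k_0(z_1,z_2,\dots)$ from Lemma \ref{generic}. Since $\pi$ is a nonzerodivisor and a nonunit in $\hA_p$, the ring $V_p$ is a discrete valuation ring that is closed in $\hA_p$, and $g\hA_p\cap V_p=gV_p$ for all $g\in V_p$.

\begin{lemma}\label{approx}
Let $\cS$ be a finite set of prime divisors, each with a chosen large field, and let $B_\cS=\{r\in A: r\in V_p\text{ for all }p\in\cS\}$. Suppose $0\ne X\in L$, $r\in A$, and $r\in V_p+X\hA_p$ for all $p\in\cS$. Then $r\in B_\cS+X$. In particular, every good element has an associate in $B_\cS$.
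\end{lemma}
\begin{proof}
Fix $p\in\cS$ and put $\overline A=A/p$. We first show that $k_p=\overline F+u\overline A$ for every unit $u$ of $k_p$. Choose a good $s_1\notin p$ with residue in $u\overline A$. Let $y\in k_p$ have good denominator $s$. By density, some $s'\equiv s\pmod{\m(sA+p)}$ has residue in $\overline F$. It is an associate of $s$ in $\overline A$, so $y=c/s'$ with $c\in A$. Some $c'\equiv c\pmod{ss_1A+p}$ also has residue in $\overline F$, and then $y-c'/s'\in u\overline A$.

Let $v=v_p(X)$, and choose a good $x\in X$ with $xA_p=\pi^vA_p$. Write $r=w+\pi^vy$ with $w\in V_p$ and $y\in\hA_p$. Taking $u=x/\pi^v$, we find $z\in A$ with $r+xz\in V_p+\pi^{v+1}\hA_p$. For any $k$, the pair $(r+xz,\,XpI_k)$ again satisfies the hypothesis. Repeat this step, cycling through $\cS$ and letting $k\to\infty$. The elements converge in $A$. Since members of $L$ are closed, the limit lies in $r+X$, and it lies in $V_p+\pi^N\hA_p$ for all $N$ and all $p\in\cS$.

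For the last assertion take $X=r\m$, and note that $\m\hA_p=\hA_p$.
\end{proof}

\section{The Construction}

We will choose $t_1,t_2,\ldots\in A$ so that every nonzero polynomial over $k_0$ takes a good value at them. Each $t_i$ is specified only up to a congruence, which is refined as we go.

\begin{definition}
A \emph{stage} $(t,X,\cS)$ of length $n$ consists of a nonzero $X\subseteq\m$ in $L$, a finite set $\cS$ of prime divisors including all those that contain $X$, a large field for each $p\in\cS$, and a tuple $t\in B_\cS^n$. A stage $(t',X',\cS')$ of length at least $n$ \emph{extends} it if $X'\subseteq X$, $\cS'\supseteq\cS$ with the same fields for the primes in $\cS$, and $t'_i\equiv t_i\pmod X$ for $i\le n$. A stage \emph{settles} $G\in k_0[Z_1,\dots,Z_n]$ if $G(t)$ is good and $X\subseteq\m G(t)$.
\end{definition}

Once $G$ is settled, it stays settled in every extension, and its value changes only by a unit. We can always \emph{shrink} $X$ to a given nonzero $X'\subseteq X$ in $L$. To do so, choose large fields for the new prime divisors and apply Lemma \ref{approx} to each $t_i$ modulo $X$. This is allowed because $X\hA_p=\hA_p$ at the new primes.

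\begin{lemma}\label{settle}
Every stage of length $n$ has an extension of length $n$ that settles a given nonzero $G\in k_0[Z_1,\dots,Z_n]$.
\end{lemma}
\begin{proof}
We use induction on the degree. Constants are already settled. If $G$ is reducible, settle its factors and shrink $X$. So let $G$ be irreducible. Since $k_0$ is perfect, we may assume that $\partial G/\partial Z_1\ne0$ and that this derivative is settled. Let $d$ be its value, so that $X\subseteq\m d$. Moving $t$ modulo $X$ changes $d$ only by a unit.

First we make $G(t)$ nonzero in $V_p$ for each $p\in\cS$. Take a good $x\in X\cap B_\cS$. Its powers are distinct in the domain $V_p$, and $G(Z_1,t_2,\dots,t_n)\in V_p[Z_1]$ is nonzero because $d\ne0$ in $V_p$. So it suffices to replace $t_1$ by $t_1+x^j$ for large $j$. After multiplying $X$ by powers of the primes in $\cS$, we may assume that
\begin{equation}\label{deep}
X\hA_p\subseteq\pi G(t)\hA_p\qquad\text{for all }p\in\cS.
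\end{equation}

Next we make the value good. Every prime divisor containing $Y=d^2X$ is in $\cS$. As $G(t)\in B_\cS$, Lemma \ref{divisors}(c) gives $G(t)A+Y\in L$. By \eqref{goodrep}, there is a good $g\in G(t)+Y$. By Lemma \ref{newton}, $G(t')=g$ for some $t'\equiv t\pmod X$.

Finally we choose fields at the new primes. Let $\cN$ be the set of prime divisors outside $\cS$ that contain $g$. None of them contains $Y$. Apply Lemma \ref{generic} to $(t'_2,\dots,t'_n)$ modulo $Y$, obtaining $(t''_2,\dots,t''_n)$ and a dense sequence $z$. This changes the value of $G$ by an element of $d^2X$. So Lemma \ref{newton} gives $t''_1\equiv t'_1\pmod X$ with $G(t'')=g$.

Let $p\in\cN$. Then $\hA_p$ contains the rational function field $K=k_0(t''_2,\dots,t''_n,z)$. As $d$ is a unit in $\hA_p$ and $g\in\pi\hA_p$, the polynomial $G(Z_1,t''_2,\dots,t''_n)$ has a root $\tau\in t''_1+g\hA_p$. This polynomial is irreducible over $K$ by Gauss's lemma. Hence $K[\tau]$ is a large field, and we choose it for $p$.

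Put $X'=X\cap g\m$. Then $X'\hA_p=g\hA_p$ for $p\in\cN$, while $X'\hA_p=X\hA_p$ for $p\in\cS$ by \eqref{deep}. So $t''_i\in V_p+X'\hA_p$ for all $i$ and all $p\in\cS'=\cS\cup\cN$. By Lemma \ref{approx}, there is a $t^*\in B_{\cS'}^n$ with $t^*\equiv t''\pmod{X'}$. Now $G(t^*)\in g+g\m$, so the stage $(t^*,X',\cS')$ settles $G$.
\end{proof}

\begin{lemma}\label{close}
Suppose that $(t,X,\cS)$ settles $H,G_1,\dots,G_h$, where $h\ge2$, and that $H(t)\in\sum_iG_i(t)A$. Then there is a $u\in B_\cS$ with $H(t)-uG_1(t)\in Y:=\sum_{i\ge2}G_i(t)A$.
\end{lemma}
\begin{proof}
Choose a solution $u_0\in A$ and put $Q=Y:G_1(t)$. If $p\in\cS$ contains $Q$, then $Y\hA_p=G_1(t)Q\hA_p$. So $G_1(t)$ divides $H(t)$ in $\hA_p$, hence in $V_p$, and the quotient is congruent to $u_0$ modulo $Q\hA_p$. For the other $p\in\cS$ we have $Q\hA_p=\hA_p$. Apply Lemma \ref{approx} to $u_0$ modulo $Q$.
\end{proof}

\begin{theorem}\label{ringR}
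Let $L$ be countable, normal, equicharacteristic and of dimension at least two, and suppose that every $A_n$ is Henselian. Then $A$ has a countable normal local subring $R$, containing a field, such that $\fb\mapsto\fb A$ is an isomorphism $\cL(R)\to L$.
\end{theorem}
\begin{proof}
Begin with the stage of length zero with $X=\m$ and $\cS=\emptyset$. Build a sequence of extensions that performs the following countably many tasks, appending zeros to $t$ when more entries are needed.
\begin{enumerate}
\item For each $k$, shrink $X$ into $I_k$.
\item For each nonzero principal element $e$, append a generator of $e$ from $B_\cS$ to $t$, after shrinking $X$ into $\m e$.
\item For each finite list $H,G_1,\dots,G_h$ of nonzero polynomials over $k_0$, settle all of them. If Lemma \ref{close} then applies, append its element $u$ to $t$.
\end{enumerate}
The relation obtained in (3) survives all later extensions because $X\subseteq Y$. By (1), the $i$th entries converge to an element $t_i\in A$, which is congruent to the $i$th entry of each stage modulo the ideal of that stage.

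Let $D=k_0[t_1,t_2,\dots]$, and let $R$ be the ring of all $r\in A$ with $gr\in D$ for some nonzero $g\in D$. By (3), the nonzero elements of $D$ are good, and hence so are those of $R$. By (2), the map $\fb\mapsto\fb A$ takes the finitely generated ideals of $R$ onto $L$.

We claim that $(f_1,\dots,f_h)A\cap R=(f_1,\dots,f_h)R$ for nonzero $f_i\in R$. For $h=1$ this follows from the definition of $R$. Let $h\ge2$ and let $f\ne0$ lie in the left side. Clearing denominators, we may assume that $f$ and the $f_i$ are in $D$. By (3), $f-uf_1\in(f_2,\dots,f_h)A$ for some $u\in D$, and the claim follows by induction.

So the finitely generated ideals of $R$ form a poset isomorphic to $L$. Hence $R$ is Noetherian and $\cL(R)\cong L$. In particular, $R$ is a normal local domain.
\end{proof}

\section{Properties of the Final Ring}

We check the hypothesis of Theorem \ref{ringR} and then show that the Henselization of $R$ has no new ideals. We will use the substitution $\Phi(U,W)\mapsto\Phi(Z,Z-1)$. It is a bijection from forms of degree $N$ to polynomials of degree at most $N$, and it respects products.

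\begin{lemma}\label{hensel}
Let $L$ be countable, normal, equicharacteristic and of dimension at least two. If $L$ is Henselian or has dimension two, then every $A_n$ is Henselian.
\end{lemma}
\begin{proof}
A prime above $I_n$ strictly contains a prime divisor. So if $\dim L=2$, then $A_n$ is Artinian, hence Henselian.

Suppose $L$ is Henselian, and write $J=I_n=aA+bA$, where $a,b$ generate the members of the regular pair. By Gabber's criterion \cite[Tag 09XI]{Stacks}, it suffices to show that every monic $\phi\in A[Z]$ with $\phi\equiv Z^i(Z-1)\pmod\m$, $i\ge1$, has a root modulo $J$ in $1+\m$. The corresponding form $\Phi$ is congruent to $U^iW$. By \eqref{goodrep}, $\Phi(a,b)$ is congruent modulo $J^{i+2}$ to a good element $f$. Since $L$ is Henselian, $f=\Gamma(a,b)(\alpha a+\beta b)$, where $\Gamma$ is a form of degree $i$, $\alpha\in\m$, and $\beta$ is a unit. The sequence $a,b$ is regular in $A$, hence quasi-regular \cite[Theorem 16.2]{Matsumura}. So $\Phi\equiv\Gamma\cdot(\alpha U+\beta W)\pmod J$, and $\beta/(\alpha+\beta)$ is the required root.
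\end{proof}

With Theorem \ref{ringR}, this proves the first assertion of Theorem \ref{twothree}.

\begin{lemma}\label{henselization}
If $L$ is Henselian and $R$ is as in Theorem \ref{ringR}, then every ideal of the Henselization $R^h$ is extended from $R$.
\end{lemma}
\begin{proof}
Let $p$ be a height one prime of $R$. We claim that $pR^h$ is prime. The ring $R^h/pR^h$ is reduced, so by \cite[Tag 0BQ0]{Stacks} it suffices to show that the normalization of $\overline R=R/p$ is quasi-local.

Suppose not. In a finite birational extension with several maximal ideals, choose $\xi$ with residue $0$ at one of them and residue $1$ at the others. By Nakayama's lemma, $\xi$ is a root of a monic $\phi\in R[Z]$ with $\phi\equiv Z^i(Z-1)^j\pmod\m$ and $i,j\ge1$. Write $\xi=\alpha/\gamma$ with $\alpha,\gamma$ nonunits of $\overline R$. Lift $\alpha$ to $a\in R$. No height one prime containing $a$ contains $p$, so by prime avoidance $\alpha-\gamma$ has a lift $b$ outside all of them. Then $(aR,bR)$ is a regular pair.

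If $\Phi$ is the form corresponding to $\phi$, then $\Phi(a,b)\in p$. Since $L$ is Henselian, $\Phi(a,b)=\Gamma(a,b)\Psi(a,b)$ for forms $\Gamma$ and $\Psi$ that are congruent modulo $\m$ to unit multiples of $U^i$ and $W^j$. So $\Gamma(\xi,\xi-1)=0$ or $\Psi(\xi,\xi-1)=0$. But the first is a unit where $\xi$ has residue $1$, and the second is a unit where $\xi$ has residue $0$. This proves the claim.

Contraction from $R^h$ to $R$ preserves heights. So the height one primes of the normal domain $R^h$ are the ideals $pR^h$. Let $\fb$ be a nonzero ideal of $R^h$, of order $n_p$ at $pR^h$, and put $D=\bigcap p^{(n_p)}$. By flatness, $DR^h=\bigcap(pR^h)^{(n_p)}$. Hence $IDR^h\subseteq\fb\subseteq DR^h$ for an ideal $I$ of $R$ of height at least two, and we may take $I=I_n$. By Lemma \ref{compare}, $R/I\cong A_n$ is Henselian, so $R^h/IR^h=R/I$. Thus $DR^h/IDR^h=D/ID$, and $\fb$ is extended.
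\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be a Henselian normal local domain containing a field. By Section 2 and Lemma \ref{compare}(b), we need only show that $\cL(R)$ is Henselian. A principal ideal as in that definition is generated by $\Phi(a,b)$ for a form $\Phi\equiv U^iW^j\pmod\m$. The polynomial $\Phi(Z,Z-1)$ has unit leading coefficient and reduces to $Z^i(Z-1)^j$. Hensel's lemma lifts this factorization, and so factors $\Phi$ as required.

For the converse we may assume $\dim L\ge2$. Lemma \ref{hensel} and Theorem \ref{ringR} give $R$ with $\cL(R)\cong L$. By Lemma \ref{henselization} and faithful flatness, $\cL(R^h)\cong L$.
\end{proof}

\begin{cor}\label{spectra}
A countable poset is the spectrum of a Henselian normal local domain containing a field if and only if it is the poset of prime elements of a countable lattice satisfying the axioms in Theorem \ref{main}. \qed
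\end{cor}

\begin{cor}\label{extended}
Let $(T,M)$ be a complete local ring containing a field, and let $L$ be a countable closed family in $T$ containing all $M$-primary ideals. Suppose that $L$ is normal of dimension at least two, satisfies the weak union condition, and is Henselian or has dimension two. Then $T$ is the completion of a normal local subring whose extended ideals are exactly the members of $L$.
\end{cor}
\begin{proof}
Lemma \ref{compare} gives $\theta:A\to\varprojlim T/I_n=T$. By the intersection theorem, $\theta$ sends a generator of a principal element of $L$ to a generator of the same member in $T$. So $\theta$ embeds the ring $R$ of Theorem \ref{ringR}, and $\fb\mapsto\fb T$ is an isomorphism $\cL(R)\to L$. In particular, a minimal generating set of the maximal ideal $\m$ of $R$ gives a basis of $M/M^2$, and every line in this space is spanned by an element of $R$. As its dimension is at least two, $R/\m=T/M$. Hence $R/\m^n\to T/M^n$ is onto, and it is injective because $\m^nT\cap R=\m^n$.
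\end{proof}

\section{Examples}

We show that none of the words ``normal'', ``equicharacteristic'' and ``Henselian'' can simply be deleted from the hypotheses on the lattice. The first example, in the spirit of \cite{Bogart2}, also shows that Theorem \ref{complete} fails in depth one.

\begin{example}
Let $S=\mathbb R+x\mathbb C[[x]]$, with maximal ideal $M$. The ideals $0$, $S$, $M^n$ and $\zeta x^nS$, where $n\ge1$ and $\zeta^7=1$, form a countable closed family. It is complete, equicharacteristic, and satisfies the weak union condition. It is Henselian because it has no regular pair. In a ring with this lattice, $\m/\m^2$ would be a plane with exactly seven lines, so the residue field would have six elements.
\end{example}

\begin{example}
Let $\ell$ be a prime number and $S$ the Henselization of $\mathbb Z[x]_{(\ell,x)}$. The zero ideal and the ideals not contained in $\ell S$ form a countable closed family $L$. It is normal, regular and Henselian, and it satisfies the weak union condition by prime avoidance. Suppose that $L\cong\cL(R)$, and let $X\in L$ correspond to $\ell R$. Lemma \ref{compare}, applied to both $R$ and $S$, gives $X+I_n=\kappa_n(\ell)=\ell S+I_n$ for all $n$. Then $X=\ell S$, which is not in $L$.
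\end{example}

The last example completes the proof of Theorem \ref{twothree}.

\begin{prop}
There is a countable, normal, regular, equicharacteristic local Noether lattice of dimension three that satisfies the weak union condition and is not the lattice of ideals of a commutative ring.
\end{prop}
\begin{proof}
Let $S=\Q(U_1,U_2,\dots)[x,y,z]_{(x,y,z)}$, and define $S_N$ in the same way using only $U_1,\dots,U_N$. Call a prime of $S$ \emph{unirational} if its residue field embeds in a purely transcendental extension of $\Q$. Starting from $\{x,y,z\}$, we enlarge a finite set $\Pi$ of nonassociate prime elements, keeping the property that every prime minimal over one or two members is unirational.

Let $J=(g_1,\dots,g_h)$ be a proper ideal of height at least two whose minimal primes of height two are unirational. Choose $N$ so that $S_N$ contains $\Pi$ and the $g_i$, and put $f=\sum U_{N+i}g_i$. Let $q\subseteq S_N$ be zero or generated by a member of $\Pi$. Over $\operatorname{Spec}(S_N/q)\setminus V(g_1,\dots,g_h)$, the equation $f=0$ defines a vector bundle. This is integral, with function field purely transcendental over that of $S_N/q$. Taking $q=0$ shows that $f$ generates a unirational prime. For $q\ne0$, a minimal prime of $qS+fS$ comes from this bundle or is a minimal prime of $J$ of height two. So we may add $f$ to $\Pi$.

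Let $X$ and $Y$ be nonzero ideals generated by products of members of $\Pi$. An associated prime of $X$ of height one is generated by a member of $\Pi$. One of height two contains two members, since otherwise $X$ is principal at that prime. It is therefore unirational. It follows that each of $X\cap Y$ and $X:Y$ has the form $gJ$, where $g$ is a product of members of $\Pi$ and $J$ is either $S$ or an ideal as in the previous paragraph.

Only countably many such $J$ ever arise. So we can carry out the enlargement infinitely often for each of them, always with the same generators. Any $h$ of the resulting elements $f$ generate $J$. Let $L$ be the set of ideals generated by products of members of the final set $\Pi$. Then $L$ is a closed family. It satisfies the weak union condition, since an ideal not containing $gJ$ contains fewer than $h$ of the elements $gf$. It is countable, normal, equicharacteristic, and regular of dimension three.

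Suppose $L\cong\cL(R)$. Then $R$ is a regular local ring, with regular parameters $x',y',z'$ say. Take $z'$ and $x'^3+y'^3-y'$ as the first regular pair. Then $I_1$ is a prime element of $L$, and $R/I_1$ is a discrete valuation ring with uniformizer $x'$. Lemma \ref{compare} gives an embedding $\theta:R/I_1\to S/I_1$. For $r\ne0$ we have $I_1:\kappa_1(r)=I_1$, so $\theta(r)$ is a nonzerodivisor. Thus a minimal prime $Q$ of $I_1$ in $S$ has height two, and its residue field contains the fraction field of $R/I_1$.

This fraction field has characteristic zero and contains the function field over $\Q$ of the smooth cubic $x^3+y^3=y$, which has genus one. But $Q$ is unirational, so by L\"uroth's theorem every subfield of its residue field of transcendence degree one over $\Q$ is rational. This is a contradiction.
\end{proof}

\end{document}
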